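\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\mer}{{\mathcal M}}
\newcommand{\lng}{{\mathcal L}}
\newcommand{\SLC}{{SL(2,{\mathbb C})}}
\newcommand{\ep}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\smat}[4]{\left[\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right]}

\begin{document}

\title[A direct count for the $\SLC$ Casson invariant]
{A direct count for the $\SLC$ Casson invariant of surgeries on two-bridge knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Boden--Curtis formula for the $\SLC$ Casson invariant of Dehn surgeries on a two-bridge knot. We count the zeros of one function on the Riley curve, and obtain the correction term from the fact that the surgery curve commutes with the meridian. The same count shows that the invariant is positive for every nontrivial surgery on a hyperbolic two-bridge knot. This removes the excluded slopes from the nontriviality theorem of Boden and Curtis, and uses neither geometrization nor the classification of exceptional surgeries.
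\end{abstract}

\maketitle

\section*{Introduction}

This paper gives a direct proof of the theorem of Boden and Curtis \cite[Theorem 2.5]{BC} that expresses the $\SLC$ Casson invariant of a surgery on a two-bridge knot in terms of the total Culler--Shalen seminorm. Their proof specializes the general surgery theorem of Curtis \cite{C,C1}. This requires knowing that two-bridge knots are small \cite{HT}, proving that all slopes are regular, finding the weights by a result of Le \cite{Le}, and finding a correction term from Ohtsuki's work \cite{O}. Later papers such as \cite{IS,N} quote the formula, and we know of no other proof of it.

None of those inputs is needed here. In Riley's normal form, the meridian and the surgery curve are represented by matrices $\smat{\mu}{1}{0}{\mu^{-1}}$ and $\smat{u}{v}{0}{u^{-1}}$. These commute, so
$$u-u^{-1}=(\mu-\mu^{-1})\,v.$$
We count the zeros of both sides at the points where $u=1$. The left side gives the seminorm, the factor $v$ gives twice the Casson invariant, and the factor $\mu-\mu^{-1}$ gives twice the correction term. The result is Theorem \ref{formula}. The two factors are allowed to vanish at the same point, so the question of regularity does not arise.

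As an application, Theorem \ref{positive} shows that every nontrivial surgery on a hyperbolic two-bridge knot has positive invariant. Boden and Curtis proved this with up to two slopes excluded \cite[Theorem 2.9]{BC}. They used the classification of exceptional surgeries \cite{BW}, the orbifold theorem, and seminorm computations for double twist knots. We use instead a parity argument in a Hecke group and the inequality of arithmetic and geometric means.

Several ingredients are classical, and we reprove them for completeness. The curve and its parabolic points are due to Riley \cite{R1,R2}, and the sign of the longitude at those points is also computed in \cite[Proposition 2.1]{BC}. For the dihedral points see Burde \cite{Bu}, Klassen \cite{K} and Boileau--Boyer \cite{BB}. Bascape \cite{Ba} uses them, as we do, for slopes with numerator divisible by four. Comparing orders of zeros of peripheral functions goes back to \cite{CGLS}, and the equation $u=1$ is used to study characters of fillings in \cite{MM,DKS}. Takahashi \cite{T} and Burde \cite{Bu} used curves of representations to prove Property P for two-bridge knots. Miyamoto \cite{Mi} uses triangle groups to find cyclotomic factors of $q$-deformed rationals, which is close in spirit to Proposition \ref{odd}.

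Section 1 recalls the definitions and states the general facts that we use. In Section 2 we describe the Riley curve, express the Casson invariant as a sum of orders of vanishing on it, and then deduce the surgery formula and the nontriviality theorem.

\section{Preliminaries}

For a compact manifold $Y$, let $X(Y)$ be the variety of characters of $\SLC$ representations of $\pi_1Y$. Write $R^*(Y)$ and $X^*(Y)$ for the spaces of irreducible representations and of their characters. A representation with the same character as an irreducible one is conjugate to it \cite[Proposition 1.5.2]{CS1}. The values on $x$, $y$ and $xy^{-1}$ identify the character variety of the free group on $x,y$ with $\CC^3$. If $Y$ is a handlebody or a closed orientable surface of genus at least two, then $R^*(Y)\to X^*(Y)$ is a holomorphic principal $PSL(2,\CC)$-bundle of complex manifolds (see \cite{G,C}).

Let $\Sigma=H_1\cup_F H_2$ be a Heegaard splitting of a closed orientable 3-manifold. The submanifolds $X^*(H_1)$ and $X^*(H_2)$ of $X^*(F)$ have complementary dimensions and meet in $X^*(\Sigma)$. Curtis's invariant $\lambda_\SLC(\Sigma)$ is the sum of their local intersection numbers at the isolated points of $X^*(\Sigma)$, and it does not depend on the splitting \cite{C}. As for any complex submanifolds, the local intersection number at an isolated point $\chi$ is
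\begin{equation}\label{length}
\dim_\CC \cO_{X^*(H_2),\chi}/\cI,
\end{equation}
where the ideal $\cI$ is generated by the local equations of $X^*(H_1)$ (see \cite[Chapter 5, Section 2]{GH}).

Now let $M$ be the exterior of a knot $K$ in $S^3$, with meridian $\mer$, preferred longitude $\lng$ and Alexander polynomial $\Delta$. For coprime integers $p,q$, put $\gamma=\mer^p\lng^q$ and let $M_{p/q}$ be the filling along $\gamma$. The slope $p/q$ is a {\sl boundary slope} if it is the slope of the boundary of an essential surface in $M$. It is {\sl strict} if the surface can be chosen not to be a fiber of a fibration over $S^1$. A fiber has slope $0$, so every nonzero boundary slope is strict.

Let $\{X_k\}$ be the one-dimensional components of $X(M)$ that contain an irreducible character and have one-dimensional image in $X(\partial M)$. Let $\|\gamma\|_k$ be the degree of the function $\chi\mapsto\chi(\gamma)-2$ on the smooth projective model $\widetilde X_k$. The {\sl total Culler--Shalen seminorm} is
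$$\|p/q\|_T=\sum_k\|\gamma\|_k.$$
In \cite{BC} the terms of this sum carry weights. Remark \ref{weights} shows that they all equal one for two-bridge knots.

We need two basic facts about trace functions. For the first see \cite[Section 2]{CS1} and \cite[Section 1.3]{CGLS}, and for the second see \cite[Proposition 2]{CS2} and \cite[Proposition 1.1.1]{CGLS}.

\begin{theorem}[Culler--Shalen]\label{CS}
\leavevmode
\begin{enumerate}
\item[(i)] If the trace of $\mer$ has a pole at a point of $\widetilde X_k$ and the trace of $\gamma$ does not, then $p/q$ is a boundary slope.
\item[(ii)] If $K$ is hyperbolic, then one of the curves $X_k$, denoted $X_0$, has the property that the trace of every nontrivial element of $\pi_1(\partial M)$ is nonconstant on it.
\end{enumerate}
\end{theorem}

Finally, let $f$ be a regular function on a reduced curve $C$. For $P\in C$, put $\ord_P f=\dim_\CC\cO_{C,P}/(f)$. This is finite unless $f$ vanishes on a component through $P$. It equals the sum of the orders of vanishing of $f$ at the points of the normalization over $P$, and so $\ord_P(fg)=\ord_Pf+\ord_Pg$ (see \cite[Section 1.2]{F}).

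\section{Two-bridge knots}

From now on $K=K(\alpha,\beta)$ is a two-bridge knot, where $\alpha=2n+1>1$ and $\beta$ is chosen odd. Put $\ep_j=(-1)^{\lfloor j\beta/\alpha\rfloor}$, so that $\ep_{\alpha-j}=\ep_j$ for $0<j<\alpha$. The meridians $x,y$ of the two bridges give the presentation
$$\pi_1M=\langle x,y\mid xw=wy\rangle,\qquad w=y^{\ep_1}x^{\ep_2}\cdots y^{\ep_{\alpha-2}}x^{\ep_{\alpha-1}}.$$
We have $\mer=x$ and $\lng=x^{-2e}ww^*$, where $e=\sum\ep_j$ and $w^*$ is obtained from $w$ by exchanging $x$ and $y$ (see \cite[Chapter 12]{BuZi} and \cite{R1}).

\subsection{The Riley curve}
For $(\mu,t)\in\CC^*\times\CC$, let $\varrho_{\mu,t}$ be the representation of the free group that sends $x$ and $y$ to
$$A=\begin{bmatrix}\mu&1\\0&\mu^{-1}\end{bmatrix}\quad\text{and}\quad B=\begin{bmatrix}\mu&0\\t&\mu^{-1}\end{bmatrix}.$$
Its character lies in the plane $\Pi=\{\chi(x)=\chi(y)\}\subset\CC^3$. In the coordinates $\chi(x)$ and $\chi(xy^{-1})$ on $\Pi$, this character is
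$$\pi(\mu,t)=(\mu+\mu^{-1},\,2-t).$$
Thus $\pi\colon\CC^*\times\CC\to\Pi$ is a branched double cover. Write $W=\varrho_{\mu,t}(w)=\smat abcd$, and set
$$\phi=d+(\mu-\mu^{-1})b\in\ZZ[\mu^{\pm1},t].$$
The {\sl Riley curve} $C\subset\CC^*\times\CC$ is the zero set of $\phi$. We put $\cO=\CC[\mu^{\pm1},t]/(\phi)$.

\begin{proposition}[Riley]\label{riley}
\leavevmode
\begin{enumerate}
\item[(i)] The entries of $AW-WB$ generate the ideal $(\phi)$. In particular, $\varrho_{\mu,t}$ is a representation of $\pi_1M$ exactly when $(\mu,t)\in C$.
\item[(ii)] As a polynomial in $t$, $\phi$ has leading term $\pm t^n$.
\item[(iii)] For $(\mu,t)\in C$, the representation $\varrho_{\mu,t}$ is reducible exactly when $t=0$. Moreover, $\phi(\mu,0)=\Delta(\mu^2)$ up to sign and a power of $\mu$.
\end{enumerate}
\end{proposition}

\begin{proof}
The matrix $J=\smat01{-t}0$ satisfies $JA=B^{-1}J$ and $JB=A^{-1}J$. Since $\ep_{\alpha-j}=\ep_j$, we get $JW=W^{-1}J$, and the upper left entries give $c=tb$. Multiplying out now gives $AW-WB=\phi J$, which proves (i).

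Each of the $n$ factors $B^{\pm1}A^{\pm1}$ of $W$ is linear in $t$, with leading coefficient of the form $\smat00{*}{\pm1}$. The coefficient of $t^n$ in $W$ therefore has the same form, which proves (ii).

If $t=0$, then $A$ and $B$ are upper triangular. Conversely, a triangular representation has the same diagonal on the conjugate elements $x$ and $y$, so its trace on $xy^{-1}$ is $2$. Finally, if a word $g$ has exponent sum $s$, then induction on length shows that the upper right entry of $\varrho_{\mu,0}(g)$ is $\mu^{1-s}$ times the Fox derivative $\partial g/\partial x$ evaluated at $x=y=\mu^2$. Applying this to $xw$ and $wy$ proves (iii).
\end{proof}

It follows from (ii) that every component of $C$ has a point over every $\mu\in\CC^*$. Any irreducible character of $\pi_1M$ lies in $\Pi$. Since it determines its representation up to conjugacy, all its preimages under $\pi$ lie on $C$. By (iii) we obtain
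\begin{equation}\label{cover}
\pi^{-1}(X^*(M))=C\cap\{t\ne0\},
\end{equation}
and this set omits only finitely many points of $C$. The trace of $\mer$ is nonconstant on each component of $C$. Hence the curves $X_k$ are exactly the images of these components, and $\pi\colon C\to\bigcup X_k$ has degree two.

Over any commutative ring, a matrix $[z_{jk}]$ that commutes with $A$ satisfies
\begin{equation}\label{commute}
z_{21}=0\quad\text{and}\quad z_{11}-z_{22}=(\mu-\mu^{-1})z_{12}.
\end{equation}
By (i), the matrices $A$ and $B$ define a representation $\varrho\colon\pi_1M\to SL(2,\cO)$. Let $\ell\in\cO$ be the upper left entry of $\varrho(\lng)$. Since $\lng$ and $\gamma$ commute with $x$, Equation \eqref{commute} gives
\begin{equation}\label{key}
\varrho(\gamma)=\begin{bmatrix}u&v\\0&u^{-1}\end{bmatrix},\qquad u=\mu^p\ell^q,\qquad u-u^{-1}=(\mu-\mu^{-1})v
\end{equation}
for some $v\in\cO$.

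\subsection{Reducible, dihedral and parabolic points}
We need the value of $\ell$ at only three kinds of points.

\begin{proposition}\label{points}
Let $(\mu,t)\in C$.
\begin{enumerate}
\item[(i)] If $t=0$, then $\ell=1$.
\item[(ii)] If $\mu=i$, then $\varrho_{\mu,t}(\lng)=I$. The $n$ roots of $\phi(i,t)$ are distinct, real and nonzero.
\item[(iii)] If $\mu=\pm1$, then $t\neq0$ and $\ell=-1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (i) holds because $\varrho_{\mu,0}$ is upper triangular and $\lng$ lies in the commutator subgroup.

For (ii), take $\mu=i$ and $t=2-2\cos(2\pi j/\alpha)$ with $1\le j\le n$. Then $D=AB^{-1}$ has trace $2\cos(2\pi j/\alpha)$, so $D^{2n+1}=I$. From $A^2=B^2=-I$ we get $ADA^{-1}=D^{-1}$ and $W=\pm D^{-n}$. Since
$$AD^{-n}=D^nA=D^{n+1}B=D^{-n}B,$$
these $n$ values of $t$ are roots of $\phi(i,t)$, and hence they are all of its roots. The commutator subgroup maps into $\langle D\rangle$, so $A$ both inverts and commutes with the image of $\lng$. As $\langle D\rangle$ has odd order, that image is $I$.

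For (iii), we have $t\ne0$ because $\Delta(1)\ne0$. When $\mu=\pm1$, conjugation by $N=\smat01t0$ exchanges $A$ and $B$, and $N^2=tI$. So $WN$ commutes with $A$, and $(WN)^2=t\,\varrho_{\mu,t}(ww^*)$. By \eqref{commute}, $WN$ is triangular with equal diagonal entries, whose product is $\det(WN)=-t$. The diagonal entries of $\varrho_{\mu,t}(ww^*)$ are therefore $-1$, while those of $A^{-2e}$ are $1$.
\end{proof}

We call the points of $C$ with $\mu=i$ {\sl dihedral}. Every irreducible factor of $\phi$ vanishes at one of them, and $\phi(i,t)$ has simple roots. Hence $\phi$ has no repeated factor, so $\cO$ is the coordinate ring of the reduced curve $C$. For the same reason, each dihedral point lies on only one component.

\subsection{Intersection multiplicities}
The next proposition holds for every slope. Let $Z$ be the set of isolated zeros of $u-1$ on $C$ at which $t\ne0$.

\begin{proposition}\label{count}
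At any zero $P$ of $u-1$ on $C$, the functions $u-1$ and $(\mu^2-1)v$ generate the same ideal of $\cO_{C,P}$. Moreover,
$$2\lambda_\SLC(M_{p/q})=\sum_{P\in Z}\ord_Pv=\sum_{P\in Z}\ord_P(u-1)-\sum_{P\in Z}\ord_P(\mu^2-1).$$
\end{proposition}

\begin{proof}
The first assertion follows from \eqref{key}, since $u+1$ is a unit at $P$. It gives the second equality. It also shows that $(u-1,v)=(v)$ in $\cO_{C,P}$, and that $\ord_Pv$ is finite exactly when $P$ is an isolated zero of $u-1$.

The exterior of the two bridges in their ball is a genus two handlebody $H_2$, with $\pi_1H_2$ free on $x$ and $y$. Attaching a 2-handle gives $M$, and attaching another 2-handle and a 3-handle gives $M_{p/q}$. We use the resulting Heegaard splitting $H_1\cup_FH_2$, and compute the ideal $\cI$ of \eqref{length}.

The map $R^*(F)\to X^*(F)$ is a submersion, so the ideal of $X^*(H_1)$ pulls back to the ideal of its preimage $R^*(H_1)$. The latter is generated by the entries of $\rho(g)-I$ for $g\in\ker(\pi_1F\to\pi_1H_1)$, because these equations define the smooth scheme $\operatorname{Hom}(\pi_1H_1,\SLC)\cong\SLC^2$. Restricting to $R^*(H_2)$, we find that $\cI$ pulls back to the ideal of the relations of $\pi_1M_{p/q}$. This ideal is generated by the entries of
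$$\rho(xw)-\rho(wy)\quad\text{and}\quad\rho(\gamma)-I.$$
It contains $\tr\rho(x)-\tr\rho(y)$. Composing with a local section of $R^*(H_2)\to X^*(H_2)$ shows that $\chi(x)-\chi(y)\in\cI$, so we may compute \eqref{length} in the plane $\Pi$.

By Proposition \ref{riley}(i) and \eqref{key}, the pullback of $\cI$ under $\pi$ is $(\phi,u-1,v)$. Pulling back under $\pi$ doubles lengths, even at branch points, because $\CC[\mu^{\pm1}]$ is free of rank two over $\CC[\mu+\mu^{-1}]$. Thus for each $\chi\in X^*(M)$ with $\chi(\gamma)=2$,
$$2\dim_\CC\cO_{X^*(H_2),\chi}/\cI=\sum_{\pi(P)=\chi}\dim_\CC\cO_{C,P}/(u-1,v)=\sum_{\pi(P)=\chi}\ord_Pv.$$
The left side is zero if $\chi\notin X^*(M_{p/q})$, and is infinite exactly at the nonisolated points of $X^*(M_{p/q})$. Summing the finite terms and using \eqref{cover} gives the first equality.
\end{proof}

\begin{remark}\label{weights}
The weight of $X_k$ in \cite{C,BC} is its multiplicity in the corresponding intersection for $M$, where only the first 2-handle is attached. With the relation $\gamma=1$ omitted, the argument above places that intersection in $\Pi$ and shows that its ideal pulls back to $(\phi)$. Since $\phi$ has no repeated factor, every weight is one. So $\|\cdot\|_T$ has the same meaning here as in \cite{BC}.
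\end{remark}

\subsection{The surgery formula}
Put $p'=p$ if $p$ is odd and $p'=p/2$ if $p$ is even. At a point of $C$ with $t=0$ we have $\Delta(\mu^2)=0$ and $u=\mu^p$, by Propositions \ref{riley}(iii) and \ref{points}(i). Hence on $C$,
\begin{equation}\label{reducible}
t=0\ \text{ and }\ u=1\quad\Longrightarrow\quad\Delta(\mu^2)=0\ \text{ and }\ (\mu^2)^{p'}=1.
\end{equation}
Put $\delta=(-1)^q$. At a point with $\mu=\pm1$ we have $u=\delta\mu^p$, by Proposition \ref{points}(iii). Since $q$ is odd when $p$ is even,
\begin{equation}\label{parabolic}
\mu^2=1\ \text{ and }\ u=1\quad\Longleftrightarrow\quad p\text{ is odd}\ \text{ and }\ \mu=\delta.
\end{equation}
We can now evaluate the last two sums in Proposition \ref{count}.

\begin{theorem}[Boden--Curtis]\label{formula}
Let $K=K(\alpha,\beta)$. If $p/q$ is not a strict boundary slope and $\Delta$ does not vanish at any $p'$-th root of unity, then
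$$\lambda_\SLC(M_{p/q})=\begin{cases}\frac12\|p/q\|_T&\text{for even $p$,}\\[2pt] \frac12\|p/q\|_T-\frac14(\alpha-1)&\text{for odd $p$.}\end{cases}$$
\end{theorem}

\begin{proof}
The hypothesis on $\Delta$ excludes $p=0$ (see Remark \ref{zero}), so $p/q$ is not a boundary slope. Let $\widetilde C$ be the disjoint union of the smooth projective models of the components of $C$. By Proposition \ref{riley}(ii), $t$ is finite wherever $\mu\in\CC^*$. So at a point of $\widetilde C$ that does not lie over $C$, the trace $\mu+\mu^{-1}$ of $\mer$ has a pole. By Theorem \ref{CS}(i), the trace $u+u^{-1}$ of $\gamma$ has a pole there too, and hence $u\ne1$ there.

Every component of $\widetilde C$ has such a point, so the zeros of $u-1$ on $\widetilde C$ are isolated and lie over $C$. By \eqref{reducible} they all lie over $Z$. Therefore
$$\sum_{P\in Z}\ord_P(u-1)=\deg u=\tfrac12\deg(u+u^{-1}-2)=\|p/q\|_T.$$
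Here the degrees are taken on $\widetilde C$, and the last equality holds because $C\to\bigcup X_k$ has degree two.

By \eqref{parabolic}, the sum $\sum_{P\in Z}\ord_P(\mu^2-1)$ is zero if $p$ is even. If $p$ is odd, it equals
$$\sum_{P\in C}\ord_P(\mu-\delta)=\dim_\CC\CC[t]/(\phi(\delta,t))=n=\tfrac12(\alpha-1).$$
Proposition \ref{count} now gives the formula.
\end{proof}

\begin{remark}\label{zero}
Since $|\Delta(-1)|=\alpha>1=|\Delta(1)|$, the polynomial $\Delta$ has a root $z\in\CC^*$, and $z^0=1$. This is the sense in which the hypothesis excludes $p=0$. The exclusion is necessary. For the slope $0/1$, the function $u=\ell$ is nonconstant on each component of $C$ by Proposition \ref{points}. The points with $t=0$ contribute to its degree but do not lie in $Z$, so $2\lambda_\SLC(M_{0/1})<\|0/1\|_T$. The formula is applied at this slope for twist knots in the proof of \cite[Theorem 2.9]{BC}. The positivity asserted there is nonetheless true, by Theorem \ref{positive}.
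\end{remark}

\subsection{Nontriviality}
We first show that the hypothesis on $\Delta$ always holds when $4\nmid p$. We use the classical description of the Hecke groups (\cite{H}; see also \cite[Section 11.3]{Be}). For an integer $k\ge3$ and $\kappa=2\cos(\pi/k)$, the matrices $S=\smat0{-1}10$ and $T=\smat1\kappa01$ generate a subgroup of $PSL(2,\RR)$ with presentation $\langle S,T\mid S^2=(TS)^k=1\rangle$. In this group the stabilizer of $\infty$ is $\langle T\rangle$.

\begin{proposition}\label{odd}
The Alexander polynomial of a two-bridge knot does not vanish at any root of unity of odd order.
\end{proposition}

\begin{proof}
Let $r$ be the order. We may assume $r\ge3$, as $\Delta(1)\neq0$. Since $\Delta$ has integer coefficients, it suffices to treat one primitive $r$-th root of unity. We take $\mu^2$ with $\mu=ie^{i\pi/2r}$. Then $\mu-\mu^{-1}=i\kappa$, where $\kappa=2\cos(\pi/2r)$.

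The knot bounds a plumbing of a chain of $2g$ twisted annuli \cite[Chapter 12]{BuZi}. The Seifert matrix $V$ is tridiagonal, with integers $a_1,\dots,a_{2g}$ on the diagonal. In each pair $V_{j,j+1},V_{j+1,j}$, one entry is $\pm1$ and the other is $0$. Write the $j$-th leading principal minor of $\mu V-\mu^{-1}V^{\mathsf T}$ as $i^jE_j$. Expanding along the last row gives
$$E_j=a_j\kappa E_{j-1}-E_{j-2},\qquad E_0=1,\quad E_{-1}=0.$$
So $E_{2g}$ is the upper left entry of $U=T^{a_{2g}}S\cdots T^{a_1}S$.

If $\Delta(\mu^2)=0$, then $E_{2g}=0$. Thus $SU$ fixes $\infty$, and so it is a power of $T$ in the Hecke group with $k=2r$. Since $k$ is even, this group has a homomorphism to $\ZZ/2$ with $S\mapsto1$ and $T\mapsto0$. It sends $SU$ to $2g+1\ne0$, a contradiction.
\end{proof}

\begin{theorem}\label{positive}
If $K$ is a hyperbolic two-bridge knot, then $\lambda_\SLC(M_{p/q})>0$ for every slope $p/q\ne1/0$.
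\end{theorem}

\begin{proof}
Let $C_0$ be a component of $C$ that maps onto $X_0$. Since $q\neq0$, the elements $\gamma$ and $\gamma\mer^{\pm1}$ are nontrivial. By Theorem \ref{CS}(ii),
\begin{equation}\label{nonconstant}
\text{none of $u$, $u\mu$, $u\mu^{-1}$ is constant on $C_0$.}
\end{equation}
At a dihedral point, $\varrho(\gamma)=A^p$ and $u=i^p$.

If $4\mid p$, let $P$ be a dihedral point of $C_0$. Then $u(P)=1$ and $v(P)=0$. No other component passes through $P$, so $P\in Z$ by \eqref{nonconstant}. Proposition \ref{count} gives $\lambda_\SLC(M_{p/q})>0$.

Now let $4\nmid p$, and suppose that $\lambda_\SLC(M_{p/q})=0$. Every component of $C$ contains a dihedral point, where $u\ne1$, so all zeros of $u-1$ are isolated. As $p'$ is odd, they all lie in $Z$ by \eqref{reducible} and Proposition \ref{odd}. By Proposition \ref{count}, $v$ is nonzero at each of them, so $u-1$ and $\mu^2-1$ generate the same local ideal there. In view of \eqref{parabolic}, this says that
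$$f=\begin{cases}u-1&\text{for even $p$,}\\ (u-1)/(\mu-\delta)&\text{for odd $p$}\end{cases}$$
is a unit of $\cO$.

For a given $\mu$, let $t_1,\dots,t_n$ be the roots of $\phi(\mu,t)$ and put $u_j=u(\mu,t_j)$. The product $\prod_jf(\mu,t_j)$ is the determinant of multiplication by $f$ on the free $\CC[\mu^{\pm1}]$-module $\cO$. It is therefore a unit of $\CC[\mu^{\pm1}]$, that is, a monomial. Its absolute value on the unit circle is constant, and we may find it at $\mu=i$. For $|\mu|=1$ this gives
\begin{equation}\label{product}
\prod_{j=1}^n|u_j-1|=\begin{cases}2^n&\text{for even $p$,}\\ |\mu-\delta|^n&\text{for odd $p$.}\end{cases}
\end{equation}

We claim that $|u_j|=1$ for all $j$ when $\mu$ lies in a small arc of the unit circle around $i$. By Proposition \ref{points}(ii), the $t_j$ are then close to $n$ distinct nonzero real numbers. By \eqref{cover}, the point $(\bar\mu,t_j)=(\mu^{-1},t_j)$ lies on $C$, and hence so does its complex conjugate $(\mu,\bar t_j)$. This forces $\bar t_j=t_j$. Now $u$ is the eigenvalue of $\varrho(\gamma)$ on the $\mu$-eigenline of $A$, and the representations at $(\mu^{\pm1},t_j)$ are conjugate. Since $u$ has integer coefficients, $\bar u_j=u(\mu^{-1},t_j)=u_j^{-1}$, as claimed. Let $\mu$ lie in this arc.

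If $p$ is even, each factor in \eqref{product} is at most $2$. So $u_j=-1$ for all $j$.

If $p$ is odd, conjugate $-A$ and $-B$ by $\smat100{-1}$. This shows that $(-\mu,t_j)\in C$ and $u(-\mu,t_j)=-u_j$. So \eqref{product} at $-\mu$ reads $\prod_j|u_j+1|=|\mu+\delta|^n$. The inequality of arithmetic and geometric means gives
$$4=\frac1n\sum_j|u_j-1|^2+\frac1n\sum_j|u_j+1|^2\ \ge\ |\mu-\delta|^2+|\mu+\delta|^2=4.$$
Equality forces $|u_j-1|=|\mu-\delta|$ for all $j$, and so $u_j=\delta\mu^{\pm1}$.

The irreducible curve $C_0$ has a point over each $\mu$ in the arc. In either case, one of $u$, $u\mu$, $u\mu^{-1}$ takes the same value at infinitely many points of $C_0$, and so is constant on it. This contradicts \eqref{nonconstant}.
\end{proof}

\begin{remark}
Hyperbolicity enters only through \eqref{nonconstant}. For the trefoil $K(3,1)$ one has $\ell=-\mu^{-6}$ and $u=\delta\mu^{p-6q}$. The equality cases above then occur exactly when $|p-6q|\le1$, which are the reducible and cyclic surgeries.
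\end{remark}

\end{document}
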